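\documentclass[11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bal}{{\boldsymbol\alpha}}
\newcommand{\bbe}{{\boldsymbol\beta}}
\newcommand{\Khs}{\operatorname{Kh}_{symp}}
\newcommand{\AKhs}{\operatorname{AKh}_{symp}}
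\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\HFL}{\widehat{\mathit{HFL}}}
\newcommand{\ul}{\underline}

\begin{document}

\title[Localization in symplectic annular Khovanov homology]
{Localization in symplectic annular Khovanov homology\\ via polynomials and weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main result of Hendricks, Mak and Raghunath, which consists of three localization spectral sequences: (i) for an annular link and its double branched cover, (ii) for a two-periodic link and its quotient, and (iii) for a strongly invertible knot and the two annular resolutions of its quotient. We write the ambient manifold as a space of triples of polynomials and let the radii of the matching spheres vary. The fixed sets can then be read off from the even and odd parts of the polynomials.
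\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

The symplectic Khovanov homology $\Khs(L)$ of Seidel and Smith \cite{SS06} is the Floer cohomology of two Lagrangian products of spheres in a nilpotent slice. In characteristic zero it recovers Khovanov homology with a collapsed grading \cite{AS19}. Manolescu \cite{Man} described the Lagrangians in terms of a bridge diagram for $L$. In his description, symmetries of the diagram act on the whole construction, and Seidel and Smith \cite{SS10} studied two involutions of this construction by means of a localization theorem for Floer cohomology.

Hendricks, Mak and Raghunath \cite{HMR} obtained an annular theory $\AKhs(L)$ by discarding the holomorphic strips which meet a certain divisor. Their main result is a set of three spectral sequences involving this theory. These parallel combinatorial results of Roberts \cite{Rob}, of Stoffregen--Zhang and Borodzik--Politarczyk--Silvero \cite{SZ,BPS}, and of Lipshitz--Sarkar \cite{LS}. The purpose of this paper is to give a simpler proof of all three.

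\subsection{The localization spectral sequences}

Coefficients are in $\FF=\FF_2$. We write $H\rightrightarrows H'$ if there is a spectral sequence with $E_1\cong H\otimes\FF[\theta,\theta^{-1}]$ and $E_\infty\cong H'\otimes\FF[\theta,\theta^{-1}]$. This implies $\dim H\geq\dim H'$.

\subsubsection{Intrinsic symmetries}
Let $L$ be an annular link with axis $\cA$, and let $\widetilde\cA$ be the preimage of $\cA$ in the double branched cover $\Sigma(L)$. A bridge diagram for $L$ gives a Heegaard diagram for $(\Sigma(L),\widetilde\cA)$. We write $g\HFL$ for the cohomology of its Floer complex when strips meeting the anti-diagonal are discarded; see Section~\ref{sec:cover}.

\begin{theorem}[{\cite[Theorem 1.3]{HMR}}]\label{thm:cover}
We have $\AKhs(L)\rightrightarrows g\HFL$. There is a further spectral sequence from $g\HFL$ to the dual of $\HFK(\Sigma(L),\widetilde\cA)\otimes\FF^2$ if $\ell k(L,\cA)$ is odd, and to the dual of $\HFL(\Sigma(L),\widetilde\cA)$ if it is even. Hence
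\[
\dim\AKhs(L)\geq
\begin{cases}
2\dim\HFK(\Sigma(L),\widetilde\cA)&\text{if $\ell k(L,\cA)$ is odd,}\\
\dim\HFL(\Sigma(L),\widetilde\cA)&\text{if $\ell k(L,\cA)$ is even.}
\end{cases}
\]
\end{theorem}

\subsubsection{Extrinsic symmetries}
The quotient of a two-periodic link is an annular link, whose axis is the image of the axis of rotation.

\begin{theorem}[{\cite[Theorem 1.5]{HMR}}]\label{thm:periodic}
If $L$ is two-periodic with quotient $\overline L$, then $\Khs(L)\rightrightarrows\AKhs(\overline L)$. In particular, $\dim\Khs(L)\geq\dim\AKhs(\overline L)$.
\end{theorem}

Now let $K$ be a strongly invertible knot, drawn so that the axis is perpendicular to the page and passes through a crossing. The two resolutions of that crossing are two-periodic. Their quotients $\overline K_0$ and $\overline K_1$ are related by an axis-moving map $f\colon\AKhs(\overline K_0)\to\AKhs(\overline K_1)$, which we recall in Section~\ref{sec:axis}.

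\begin{theorem}[{\cite[Theorem 1.7]{HMR}}]\label{thm:inversion}
We have $\Khs(K)\rightrightarrows H(\Cone f)$, and in particular $\dim\Khs(K)\geq\dim H(\Cone f)$. Moreover, $H(\Cone f)$ is the sum of two copies of one group, in degrees differing by one.
\end{theorem}

\subsubsection{The method, and a summary table}
The ambient manifold is the space $\cY_m(p)$ of triples of polynomials $(A,B,C)$ with $BC\equiv p$ modulo $A$, and the annular theory lives in the open set $\cY_m^*(p)$ where $A(0)\neq0$. The Lagrangians are defined by asking that the roots of $A$ lie on given arcs and that $|C|=|B|$ at each root. We replace the last condition by $|C|=e^h|B|$, where the \emph{weight} $h$ is a real function on the plane. This does not change Floer cohomology (Lemma~\ref{lem:weights}), so we may choose $h$ to suit the fixed set. The choices are as follows, where $w=z^2$ and $p(z)=\bar p(w)$.

\begin{center}
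\small\def\arraystretch{1.4}
\begin{tabular}{|c|c|c|c|}\hline
Theorem & Involution & Weight & Fixed set\\ \hline
\ref{thm:cover} & $\iota_D$ on $\cY^*_m(p)$ & $0$ & complement of the anti-diagonal\\ \hline
\ref{thm:periodic} & $\iota_B$ on $\cY_{2n}(p)$ & $-2\log|z|$ & $\cY_n^*(\bar p)$\\ \hline
\ref{thm:inversion} & $\iota_A$ on $\cY_{2n+1}(p)$ & $-2\log|z|$, but $h(0)\ll0$ & $\CC^*\times\cY_n^*(w\bar p)$ and a divisor met by no strip\\ \hline
\end{tabular}
\end{center}

The weight does the work of the two auxiliary quotient theories and the Stein homotopies of \cite[Section 3.4]{HMR}. In the strongly invertible case, it also lets the maximum principle replace the analysis of fixed strips by the tautological correspondence. We compute the cone of $f$ from a winding number identity, without determining any holomorphic triangle. Finally, an explicit totally real submanifold gives all the stable normal trivializations at once, so that no equivariant parallel transport or vanishing cycles are needed.

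\subsubsection{Relationship to earlier work}
The three involutions and the plan of localizing with respect to them come from \cite{HMR}, building on \cite{Man,SS10}. We also take from \cite{HMR} the idea of rescaling the fibre coordinates by powers of $z$, and that of reducing the cone to the generators which contain the endpoint next to the axis. The polynomial coordinates are Manolescu's. Section~\ref{sec:cover} follows \cite{Man,SS10,HMR} closely, and the saving for Theorem~\ref{thm:cover} lies in Section~\ref{sec:normal}. That section uses the strategy of \cite[Lemmas 29 and 31]{SS10}, with a global formula in place of their local model. Our K\"ahler forms play the role of the smoothed product forms of Perutz \cite{Per}. The localization theorem has recently been extended to odd primes \cite{BLM} and to weaker normal hypotheses \cite{AHM}; we need only the original.

We take the bridge diagram descriptions of $\Khs$, $\AKhs$ and $f$ as their definitions, since it is in this form that \cite{HMR} proves the theorems. Our proofs apply to every diagram of the relevant kind. Independence of the diagram is a separate result (\cite{SS06,Man,Wal} and \cite[Theorem 1.1 and Section 3.5]{HMR}), which we do not reprove and which enters only through the notation. The proofs use no lemma of \cite{HMR}.

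\subsection*{Organization}
Section~\ref{sec:background} collects standard facts, and Section~\ref{sec:model} introduces the weights. Theorems~\ref{thm:cover}, \ref{thm:periodic} and \ref{thm:inversion} are proved in Sections~\ref{sec:cover}, \ref{sec:periodic} and \ref{sec:inversion}. The stable normal trivializations they require are constructed in Section~\ref{sec:normal}.

\subsection*{Conventions}
A strip $u\colon\RR\times[0,1]\to M$ for the pair $(\cL_0,\cL_1)$ has $u(s,i)\in\cL_i$, with input at $s=+\infty$ and output at $s=-\infty$. Vector spaces are ungraded unless degrees are mentioned. The sign of $d^c$ is chosen so that $dd^c\Phi$ is K\"ahler when $\Phi$ is strictly plurisubharmonic. A \emph{real form} of a complex vector bundle is a totally real subbundle of maximal rank.

\section{Background}\label{sec:background}

\subsection{Floer cohomology in affine varieties}

Let $M$ be a smooth complex affine variety, and let $\cL_0,\cL_1$ be compact submanifolds without boundary. Call a one-form $\lambda$ \emph{adapted} to the pair if $d\lambda$ is K\"ahler and both $\cL_i$ are exact Lagrangians. One then defines $HF(M,\cL_0,\cL_1)$, after a small Hamiltonian perturbation, using a time-dependent tame almost complex structure $J$ which is standard outside a compact set. Here \emph{standard} means equal to the given complex structure. Strips are confined by the maximum principle, so no condition on $\lambda$ at infinity is needed. Besides the K\"unneth formula and the usual properties of products and continuation maps \cite{Sei}, we use three standard facts.

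\begin{enumerate}
\item[(F1)] $HF$ is unchanged under smooth deformations of $(\lambda,\cL_0,\cL_1)$ in which $\lambda$ stays adapted. This is Moser's argument combined with Hamiltonian invariance; see \cite[Section 4]{SS06}. Since the forms adapted to a given pair make up a convex set, $HF$ does not depend on $\lambda$.
\item[(F2)] For transverse Lagrangians, all strips can be made regular by an arbitrarily small perturbation of the standard structure, supported in any given neighbourhood of $\cL_0\cap\cL_1$. Indeed, every strip enters that neighbourhood; see \cite[Remark 5.2]{FHS}.
\item[(F3)] Let $D\subset M$ be a divisor which has affine complement and misses the Lagrangians, and let $J$ be standard near $D$. Then $u\cdot D\geq0$ for each holomorphic strip $u$, with equality only if $u$ misses $D$. The strips with $u\cdot D=0$ compute $HF(M\setminus D,\cL_0,\cL_1)$.
\end{enumerate}

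\subsection{The localization theorem}

Let $\iota$ be a holomorphic involution of $M$ preserving each $\cL_i$. Let $\nu$ be the normal bundle of the fixed set $M^\iota$, and let $\nu_i$ be the normal bundle of $\cL_i^\iota$ in $\cL_i$. A \emph{stable normal trivialization} consists of an isomorphism $\nu\oplus\ul\CC^r\cong\ul\CC^N$ over $M^\iota$, together with homotopies through real forms from $\nu_0\oplus\ul\RR^r$ to $\ul\RR^N$ over $\cL_0^\iota$, and from $\nu_1\oplus i\ul\RR^r$ to $i\ul\RR^N$ over $\cL_1^\iota$. This is equivalent to the unitary formulation of \cite[Definition 18]{SS10}, because $U(N)/O(N)\simeq GL_N(\CC)/GL_N(\RR)$.

\begin{theorem}[{Seidel--Smith \cite[Theorems 1 and 20]{SS10}}]\label{thm:SS}
Suppose $\Phi$ is an $\iota$-invariant, exhausting, strictly plurisubharmonic function on $M$ such that $d^c\Phi$ is adapted to $(\cL_0,\cL_1)$. If a stable normal trivialization exists, then $HF(M,\cL_0,\cL_1)\rightrightarrows HF(M^\iota,\cL_0^\iota,\cL_1^\iota)$.
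\end{theorem}

\subsection{Bridge diagrams and their symmetries}

Let $p$ be a polynomial with simple roots. A \emph{matching} is a collection $\ba$ of $m$ disjoint smooth arcs in $\CC$, each joining two roots of $p$ and meeting no others. When $\deg p=2m$, a \emph{bridge diagram} is a pair of matchings $(\ba,\bb)$ which cross transversely and leave each root in different directions. The link is obtained by letting $\bb$ pass over $\ba$. A point off the arcs specifies an annular axis, perpendicular to the plane; by default this point is $0$.

A two-periodic link has a bridge diagram which avoids $0$ and is preserved by $z\mapsto-z$, namely the lift of a diagram for its quotient. A strongly invertible knot has an \emph{intravergent} bridge diagram. This is also preserved by $z\mapsto-z$, but has one arc of each matching passing through $0$. We take these two arcs to be straight near $0$. In both cases $p(z)=\bar p(z^2)$ with $\bar p(0)\neq0$.

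\section{Polynomials and weights}\label{sec:model}

\subsection{Geometric setup}

Let $V\cong\CC^{3m}$ be the space of triples $(A,B,C)$ in $\CC[z]$ with $A$ monic of degree $m$ and $\deg B,\deg C<m$. Let $W\cong\CC^m$ be the space of polynomials of degree less than $m$. Define
\[
F\colon V\to W,\quad F(A,B,C)=(BC-p)\bmod A,\qquad\qquad \cY_m(p)=F^{-1}(0).
\]
Zero is a regular value of $F$. Indeed, if $BC-p=AQ$, then
$dF=C\,\delta B+B\,\delta C-Q\,\delta A$ modulo $A$. This is onto unless $A,B,C,Q$ have a common root, which would be a double root of $p$. We set
\[
D_o=\{A(o)=0\}\subset\cY_m(p)\quad\text{for }o\in\CC,\qquad\qquad\cY_m^*(p)=\cY_m(p)\setminus D_0 .
\]

Each root $z_i$ of $A$ gives a point $(x_i,y_i,z_i)=(B(z_i),C(z_i),z_i)$ of the surface $S_p=\{xy=p(z)\}$. Where the discriminant $\disc A$ is nonzero, these points identify $\cY_m(p)$ with an open subset of the space of unordered $m$-tuples of distinct points of $S_p$. When $\deg p=2m$, the variety $\cY_m(p)$ is the manifold of Seidel and Smith, or equivalently the horizontal Hilbert scheme of $S_p$ \cite[Section 2]{Man}.

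A \emph{weight} is a compactly supported smooth function $h\colon\CC\to\RR$. For an arc $a$ of a matching, let
\[
S_a^h=\{(x,y,z)\in S_p: z\in a,\ |y|=e^{h(z)}|x|\}.
\]
Since the roots of $p$ are simple, $\kappa=e^hp/|p|$ extends to a smooth nowhere vanishing function on the closed arc $a$, and
\begin{equation}\label{eq:sphere}
S_a^h=\{(x,y,z): z\in a,\ y=\kappa(z)\bar x,\ |x|^2=e^{-h(z)}|p(z)|\}.
\end{equation}
This is a smooth two-sphere. For a matching $\ba$, let $\cL_\ba^h\subset\cY_m(p)$ be the product of the spheres over its arcs. We omit $h$ when it is zero.

\begin{definition}
For a bridge diagram $(\ba,\bb)$ of $L$, with axis at $o$ in the annular case, set
\[
\Khs(L)=HF(\cY_m(p),\cL_\ba,\cL_\bb),\qquad
\AKhs(L)=HF(\cY_m(p)\setminus D_o,\cL_\ba,\cL_\bb).
\]
\end{definition}

Lemma~\ref{lem:weights} below provides adapted forms. By (F1) and (F3), these groups are those of \cite[Section 3.5]{HMR}, whose coordinates $(u,v)$ are related to ours by $x=u-iv$ and $y=u+iv$.

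\subsection{Changing the weight}

Fix matchings $\ba$ and $\bb$. Let $M$ be $\cY_m(p)$ or, if the arcs avoid $0$, possibly $\cY_m^*(p)$.

\begin{lemma}\label{lem:weights}
For every weight $h$ there is an exhausting strictly plurisubharmonic function $\Phi$ on $M$ such that $d^c\Phi$ is adapted to $(\cL_\ba^h,\cL_\bb^h)$. Moreover,
$HF(M,\cL_\ba^h,\cL_\bb^h)\cong HF(M,\cL_\ba,\cL_\bb)$.
\end{lemma}

\begin{proof}
Choose $k\geq0$ so that both $k|z|^2\pm h$ are subharmonic, with $k=0$ if $h=0$. Put
\[
\phi=e^{k|z|^2+h(z)}|x|^2+e^{k|z|^2-h(z)}|y|^2+|z|^2 .
\]
The Levi form of $e^{g(z)}|x|^2$ is $e^g\bigl(|dx+xg_z\,dz|^2+|x|^2g_{z\bar z}|dz|^2\bigr)$, so $\phi$ is strictly plurisubharmonic on $\CC^3$. It is invariant under the circle action $(e^{it}x,e^{-it}y,z)$, whose moment map is a constant multiple of $e^{k|z|^2}(e^h|x|^2-e^{-h}|y|^2)$. Each $S_a^h$ is an invariant surface in the zero level, and is therefore Lagrangian in $S_p$.

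Let $\rho$ be the squared norm of the coefficients of $(A,B,C)$, plus $|A(0)|^{-2}$ if $M=\cY_m^*(p)$. For a constant $T$, define
\begin{equation}\label{eq:potential}
\Phi_0=\sum_{i=1}^m\phi(x_i,y_i,z_i)+\log|\disc A|,\qquad\qquad
\Phi=\widetilde{\max}\,(\Phi_0,\ \rho-T).
\end{equation}
Here $\widetilde\max$ is a regularized maximum \cite[Chapter I, Lemma 5.18]{Dem}. It is smooth, is at least $\max$, equals $\max$ when its arguments differ by at least one, and preserves strict plurisubharmonicity. The function $\Phi_0$ is smooth and strictly plurisubharmonic where $\disc A\neq0$, and tends to $-\infty$ along $\disc A=0$. Hence $\Phi$ is smooth, strictly plurisubharmonic and exhausting.

For large $T$ we have $\Phi=\Phi_0$ near $\cL_\ba^h\cup\cL_\bb^h$. There $\log|\disc A|$ is pluriharmonic, so $dd^c\Phi$ is the product form. Thus both submanifolds are Lagrangian, and they are exact because they are simply connected. Finally, one choice of $k$ and $T$ serves for all the weights $th$ with $0\leq t\leq1$, so (F1) gives the isomorphism.
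\end{proof}

\subsection{Actions}

Consider the following linear involutions of $V$, labelled as in \cite{HMR}:
\begin{align*}
\iota_A(A,B,C)&=\bigl((-1)^mA(-z),\ B(-z),\ C(-z)\bigr),\\
\iota_B(A,B,C)&=\bigl((-1)^mA(-z),\ -B(-z),\ -C(-z)\bigr),\\
\iota_D(A,B,C)&=(A,C,B).
\end{align*}
They send each point $(x_i,y_i,z_i)$ to $(x_i,y_i,-z_i)$, $(-x_i,-y_i,-z_i)$ and $(y_i,x_i,z_i)$ respectively.

\begin{proposition}\label{prop:localize}
Suppose either that $\iota=\iota_D$ and $h=0$, or that $\iota\in\{\iota_A,\iota_B\}$, the functions $p$ and $h$ are even, and $z\mapsto-z$ preserves each of $\ba$ and $\bb$. Then
\[
HF(M,\cL_\ba,\cL_\bb)\rightrightarrows HF\bigl(M^\iota,(\cL_\ba^h)^\iota,(\cL_\bb^h)^\iota\bigr).
\]
\end{proposition}

\begin{proof}
The involution preserves $M$, the two weighted Lagrangians and the function \eqref{eq:potential}. Lemma~\ref{lem:normal} provides a stable normal trivialization. Apply Lemma~\ref{lem:weights} and Theorem~\ref{thm:SS}.
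\end{proof}

\section{Link Floer homology in the branched cover}\label{sec:cover}

Let $(\ba,\bb)$ be a bridge diagram for an annular link $L$. Let $\Sigma_p$ be the closed surface $x^2=p(z)$, and let $\Sigma^\circ$ be the complement in $\Sigma_p$ of the four points over $0$ and $\infty$. The arcs lift to circles $\hat a_i$ and $\hat b_i$ in $\Sigma^\circ$, whose products are tori $\TT_\ba,\TT_\bb\subset\Sym^m(\Sigma^\circ)$. The \emph{anti-diagonal} $\nabla\subset\Sym^m(\Sigma^\circ)$ consists of the tuples containing a pair $(x,z),(-x,z)$. We set
\[
g\HFL=HF(\Sym^m(\Sigma^\circ)\setminus\nabla,\TT_\ba,\TT_\bb).
\]

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
The fixed set of $\iota_D$ in $\cY_m^*(p)$ is $\{(A,B): B^2\equiv p\bmod A,\ A(0)\neq0\}$. The map $(A,B)\mapsto\{(B(z_i),z_i)\}$ identifies it with $\Sym^m(\Sigma^\circ)\setminus\nabla$, and identifies the fixed Lagrangians with the two tori \cite[Section 7]{Man}. So Proposition~\ref{prop:localize} gives $\AKhs(L)\rightrightarrows g\HFL$.

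Next we put $\nabla$ back. Formula \eqref{eq:potential}, with $y_i=x_i$ and with any smooth strictly plurisubharmonic exhaustion $\rho$, gives an adapted form on all of $\Sym^m(\Sigma^\circ)$. Choose $J$ as in (F2), and write the Floer differential as $\partial=\sum_{j\geq0}\partial_j$, where $\partial_j$ counts strips with $u\cdot\nabla=j$. By (F3), $H(\partial_0)=g\HFL$. Manolescu's holomorphic form
\[
\Theta=\prod_{i<j}(z_i-z_j)\ \frac{dz_1}{x_1}\wedge\dots\wedge\frac{dz_m}{x_m}
\]
on $\Sym^m(\Sigma^\circ)$ has zero divisor $\nabla$. Its squared phase on $\TT_\ba$ is unchanged by each substitution $x_i\mapsto-x_i$. It therefore factors through the cube $\prod a_i$ and has a real lift, and likewise for $\TT_\bb$. These lifts grade the generators so that a strip with input $\bx$ and output $\by$ has index $|\by|-|\bx|-2\,u\cdot\nabla$. Thus $\partial_j$ raises degree by $1+2j$, and filtering by degree gives a spectral sequence from $H(\partial_0)$ to $H(\partial)$.

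It remains to recognize $H(\partial)$. The sphere $\CC\cup\{\infty\}$ cuts $S^3$ into two balls. In each ball, the axis is an unknotted arc which misses the bridge discs. These discs lift to compressing discs bounded by the $\hat a_i$, or by the $\hat b_i$. They cut the corresponding handlebody of $\Sigma(L)$ into two balls, each containing one unknotted arc of $\widetilde\cA$. So the circles and the four punctures form a Heegaard diagram for $(\Sigma(L),\widetilde\cA)$. Each circle lies on a Lagrangian sphere in $S_p$, so $d^c\phi$ integrates to zero around it. Hence periodic domains missing the punctures have signed area zero, and the diagram is weakly admissible.

Our $J$ is close to the standard structure and equals it near the diagonal and the basepoint divisors, as Heegaard Floer theory requires. Thus $\partial$ is dual to the link Floer differential of this diagram. If $\ell k(L,\cA)$ is even, then $\widetilde\cA$ has two components, and $H(\partial)$ is dual to $\HFL(\Sigma(L),\widetilde\cA)$. If it is odd, then $\widetilde\cA$ is a knot carrying one extra pair of basepoints, and $H(\partial)$ is dual to $\HFK(\Sigma(L),\widetilde\cA)\otimes\FF^2$; see \cite{OS,MOS}.
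\end{proof}

\section{Two-periodic links}\label{sec:periodic}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Take a periodic diagram $(\ba,\bb)$ with $2n$ bridges. Its image $(\bal,\bbe)$ under $w=z^2$ is a diagram for $\overline L$. A point of $\cY_{2n}(p)$ is fixed by $\iota_B$ exactly when
\[
A=\bar A(w),\qquad B=z\bar B(w),\qquad C=z\bar C(w),
\]
with $\bar A$ monic of degree $n$ and $\deg\bar B,\deg\bar C<n$. The defining equation becomes
\[
w\bar B\bar C\equiv\bar p\pmod{\bar A}.
\]
Since $\bar p(0)\neq0$, this forces $\bar A(0)\neq0$, so $w$ is invertible modulo $\bar A$. Therefore
\[
(\bar A,\bar B,\bar C)\longmapsto(\bar A,\ \bar B,\ w\bar C\bmod\bar A)
\]
is an isomorphism from the fixed set onto $\cY_n^*(\bar p)$.

Choose an even weight $h$ equal to $-2\log|z|$ near the arcs. At a root $z_i$ on an arc, the condition $|C(z_i)|=e^{h(z_i)}|B(z_i)|$ reads $|w_i\bar C(w_i)|=|\bar B(w_i)|$, where $w_i=z_i^2$. So the fixed Lagrangians are exactly $\cL_\bal$ and $\cL_\bbe$, and the Floer cohomology of the fixed set is $\AKhs(\overline L)$. Apply Proposition~\ref{prop:localize}.
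\end{proof}

\section{Strongly invertible knots}\label{sec:inversion}

Let $(\ba,\bb)$ be an intravergent diagram for $K$ with $2n+1$ bridges. Its image under $w=z^2$ is a bridge diagram $\bal=(\alpha_0,\dots,\alpha_n)$, $\bbe=(\beta_0,\dots,\beta_n)$, whose endpoints are the roots of $q=w\bar p$. Here $\alpha_0$ and $\beta_0$ are the images of the central arcs, and both end at $0$. Let $\bal_+$ and $\bbe_+$ consist of the remaining arcs, and put
\[
G=HF(\cY_n^*(q),\cL_{\bal_+},\cL_{\bbe_+}).
\]
We will show that the homology of the cone and the Floer cohomology of the fixed set are both $G\oplus G$.

\subsection{The axis-moving map}\label{sec:axis}

Let $\DD$ be a small closed disc about $0$ which meets the diagram in two radii. The $0$-resolution of the central crossing joins the two regions swept out by turning the overstrand counterclockwise. Hence $\overline K_0$ is the diagram $(\bal,\bbe)$ with the axis in the sector of $\DD$ running counterclockwise from $\beta_0$ to $\alpha_0$. For $\overline K_1$, the axis lies in the other sector.

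Let $\bal'$ be a small pushoff of $\bal$ with the same endpoints, so that $\alpha_i$ and $\alpha_i'$ bound a thin bigon. Arrange that $\beta_0,\alpha_0',\alpha_0$ meet $\DD$ in radii, in that counterclockwise order. Choose $o\in\DD$ between $\alpha_0'$ and $\alpha_0$, and $o'\in\DD$ between $\alpha_0$ and $\beta_0$. With the axis at $o$, the diagram $(\bal,\bbe)$ presents $\overline K_0$ and the diagram $(\bal',\bbe)$ presents $\overline K_1$.

We work in $\cY=\cY_{n+1}(q)$, with weight zero. Spheres are already transverse over a common endpoint. We perturb the $\beta$-spheres in $S_q$ near the crossings, and so away from $\DD$, to make $\cL_\bbe$ transverse to $\cL_\bal$ and $\cL_{\bal'}$. Write $n_w(u)=u\cdot D_w$. For $w\in\{o,o'\}$, let $\cC_w(\bal)$ be the Floer complex of $(\cL_\bal,\cL_\bbe)$ over $\FF[U]$ in which a strip $u$ counts as $U^{n_w(u)}$. Define $\cC_w(\bal')$ likewise. We use the same Floer data for both values of $w$, standard near $D_o\cup D_{o'}$.

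A generator of $CF(\cL_{\bal'},\cL_\bal)$ is a choice of one corner of each bigon. At a corner, the spheres over $\alpha_i'$ and $\alpha_i$ are modelled on $\RR^2$ and $e^{it}\RR^2$, where $2t$ is the small signed angle from $\alpha_i'$ to $\alpha_i$. With gradings matched by the isotopy, the corner contributes degree $2$ if $t>0$ and degree $0$ if $t<0$. So the differential vanishes, and there is a unique generator $\mathbf c$ of degree zero. It does not use the corner at $0$, since $t>0$ there. Counting triangles with a corner at $\mathbf c$, weighted by $U^{n_w}$, gives chain maps
\[
\mu_w=\mu_2(\,\cdot\,,\mathbf c)\colon\cC_w(\bal)\to\cC_w(\bal'),\qquad w\in\{o,o'\}.
\]
The \emph{axis-moving map} is $f=\mu_o\bmod U$, as in \cite[Definition 6.1]{HMR}.

\subsection{The mapping cone}

For a generator $\bx=(A,B,C)$, set $\epsilon(\bx)=1$ if $A(0)=0$, and $\epsilon(\bx)=0$ otherwise. Thus $\epsilon(\mathbf c)=0$.

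Along the boundary of a strip or triangle $u$, the roots of $A$ trace out a one-cycle in the plane. By the argument principle, $n_w(u)$ is the winding number of this cycle about $w$. One passes from $o'$ to $o$ by crossing $\alpha_0$ and no other arc, and $o$ lies to the left of $\alpha_0$ oriented towards $0$. So $n_o(u)-n_{o'}(u)$ is the change in $\epsilon$ along the edge of $u$ on $\cL_\bal$. In the boundary orientation, that edge ends at the input $\bx$. It starts at the output $\by$ for a strip, and at $\mathbf c$ for a triangle. Hence
\begin{equation}\label{eq:winding}
n_o(u)-n_{o'}(u)=
\begin{cases}
\epsilon(\bx)-\epsilon(\by)&\text{for a strip on }(\cL_\bal,\cL_\bbe),\\
\epsilon(\bx)&\text{for a triangle counted by }\mu_w,\\
0&\text{for a strip on }(\cL_{\bal'},\cL_\bbe).
\end{cases}
\end{equation}

Let $\cQ$ be the complex over $\FF$ spanned by the generators of $CF(\cL_\bal,\cL_\bbe)$ with $\epsilon=1$, whose differential counts the strips between them with $n_o=n_{o'}=0$.

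\begin{lemma}\label{lem:cone}
$H(\Cone f)$ is the sum of two copies of $H(\cQ)$, in degrees differing by one.
\end{lemma}

\begin{proof}
Define $\Psi\colon\cC_o(\bal)\to\cC_{o'}(\bal)$ by $\Psi(\bx)=U^{\epsilon(\bx)}\bx$. The three cases of \eqref{eq:winding} show that $\Psi$ is a chain map, that $\cC_o(\bal')=\cC_{o'}(\bal')$, and that
\[
\mu_o=\mu_{o'}\circ\Psi .
\]
The bigons miss $o'$. Sliding the arcs across them gives a Lagrangian isotopy from $\cL_\bal$ to $\cL_{\bal'}$ in $\cY\setminus D_{o'}$, which is Hamiltonian because the Lagrangians are simply connected. Its continuation element is a nonzero class of degree zero, and so equals $[\mathbf c]$. Thus $\mu_{o'}\bmod U$ is a quasi-isomorphism, and $H(\Cone f)\cong H(\Cone(\Psi)/U)$.

The map $\Psi$ is injective, and its cokernel is $\cQ$ with $U$ acting by zero. Therefore $H(\Cone\Psi)\cong H(\cQ)$, and $U$ acts by zero on this group. The lemma now follows from the long exact sequence of
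\[
0\to\Cone(\Psi)\xrightarrow{\ U\ }\Cone(\Psi)\to\Cone(\Psi)/U\to0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:corner}
$H(\cQ)\cong G$.
\end{lemma}

\begin{proof}
Let $Z=\{A(0)=B(0)=C(0)=0\}\subset\cY$. On $Z$, the root $0$ of $A$ is simple, since otherwise $w^2$ would divide $q$. Near $Z$ we may therefore factor $A=(w-w_0)A_1$ with $w_0$ close to $0$. The Chinese remainder theorem identifies a neighbourhood of $Z$ with a neighbourhood of $\{s_0\}\times\cY_n^*(q)$ in $S_q\times\cY_n^*(q)$, where $s_0=(0,0,0)$. Let $\pi$ be the projection to $S_q$, so that $Z=\pi^{-1}(s_0)$. In this neighbourhood the Lagrangians are products, with second factors $\cL_{\bal_+}$ and the perturbed $\cL_{\bbe_+}$. The generators with $\epsilon=1$ are exactly those in $Z$.

By \eqref{eq:winding}, no strip in $\cY\setminus(D_o\cup D_{o'})$, holomorphic or not, joins generators with different values of $\epsilon$. So $\cQ$ is the summand of the Floer complex of this variety belonging to certain components of the path space. We may compute its cohomology with any $J$ for which the strips in those components are regular.

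Choose a regular $J'$ on $Z$ as in (F2). In small product neighbourhoods of the generators in $Z$, let $J$ be the sum of the standard structure on $S_q$ and a structure on the second factor. Let the latter equal $J'$ over points near $s_0$, and be cut off to the standard structure further away. Let $J$ be standard elsewhere. Then $\pi$ is $J$-holomorphic. Each $D_w$ with $w\in\DD$ is locally the zero set of a $J$-holomorphic function, namely $w_0-w$ in these neighbourhoods and $A(w)$ elsewhere. So strips meet these divisors positively.

Let $u$ be a holomorphic strip between generators in $Z$ with $n_o=n_{o'}=0$. Since $n_w(u)$ is constant on each sector, it vanishes for all $w\in\DD\setminus(\alpha_0\cup\beta_0)$. Near an end of the strip, $w_0\circ u$ is thus a holomorphic function with values in $\alpha_0\cup\beta_0$. By the open mapping theorem it is constant, and hence zero. The only point of $S_{\alpha_0}$ or $S_{\beta_0}$ over $0$ is $s_0$. So near that end, $\pi\circ u$ equals $s_0$ on the boundary, and hence identically. Since $Z$ is closed and is cut out by the $J$-holomorphic map $\pi$, the identity theorem shows that all of $u$ lies in $Z$.

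Conversely, along a strip in $Z$ the function $A_1(0)$ never vanishes. The cycle traced out by the roots of $A_1$ thus has winding number zero about $0$. As this cycle misses $\DD$, we get $n_o=n_{o'}=0$.

Finally, the linearized operator at a strip in $Z$ is the sum of the operator in $Z$ and the operator of the constant strip at $s_0$. The latter is invertible, because the spheres are transverse there. So these strips are regular in $\cY$ and have the same index as in $Z$. Hence $\cQ$ is the Floer complex of $Z\cong\cY_n^*(q)$.
\end{proof}

\subsection{Localization}

A point of $\cY_{2n+1}(p)$ is fixed by $\iota_A$ exactly when $A=z\bar A(w)$, $B=\bar B(w)$ and $C=\bar C(w)$, with $\bar A$ monic of degree $n$ and $\deg\bar B,\deg\bar C\leq n$. The fixed set is therefore
\[
X=\{(\bar A,\bar B,\bar C):\bar B\bar C\equiv\bar p\bmod w\bar A\}.
\]
On $X$ we have $\bar B(0)\bar C(0)=\bar p(0)\neq0$. Let $E\subset X$ be the locus $\bar A(0)=0$. By the Chinese remainder theorem, there is an isomorphism
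\begin{equation}\label{eq:product}
X\setminus E\to\CC^*\times\cY_n^*(q),\qquad
(\bar A,\bar B,\bar C)\mapsto\bigl(\bar B(0);\ \bar A,\ \bar B\bmod\bar A,\ w\bar C\bmod\bar A\bigr).
\end{equation}
Choose an even weight $h$ equal to $-2\log|z|$ near all the non-central arcs. We are free to prescribe $h(0)$. Exactly as in Section~\ref{sec:periodic}, the map \eqref{eq:product} takes the fixed Lagrangians to
\[
S^1_R\times\cL_{\bal_+}\quad\text{and}\quad S^1_R\times\cL_{\bbe_+},
\]
where $S^1_R\subset\CC^*$ is the circle of radius $R$ and $R^2=e^{-h(0)}|p(0)|$.

\begin{lemma}\label{lem:fixed}
For large $R$, the Floer cohomology of the fixed Lagrangians in $X$ is $G\oplus G$.
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_n$ be the roots of $\bar A$, and put
\[
\psi=\sum_{i=1}^n\left|\frac{\bar B(w_i)}{\bar B(0)}\right|^2 .
\]
On the space of all pairs $(\bar A,\bar B)$ with $\bar B(0)\neq0$, this function is continuous, and it is plurisubharmonic off the hypersurface $\disc\bar A=0$. It is therefore plurisubharmonic everywhere, and in particular on $X$.

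On $E$ some $w_i$ is zero, so $\psi\geq1$. On the fixed Lagrangians $\psi=R^{-2}\sum|q(w_i)|$, which is less than $1/2$ when $R$ is large. This remains true after a small perturbation making them transverse. By (F2), we may take $J$ to be standard on $\{\psi\geq1/2\}$. The maximum principle then confines every strip to $\{\psi\leq1/2\}$, so no strip meets $E$. We may thus compute in $X\setminus E$. By \eqref{eq:product}, (F1) and the K\"unneth formula, the result is
$HF(\CC^*,S^1_R,S^1_R)\otimes G=H^*(S^1)\otimes G$.
\end{proof}

\begin{remark}
The locus $E$ has complex codimension one in $X$, so general position alone would not keep strips away from it. This is the reason for making the central circle large.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:inversion}]
Proposition~\ref{prop:localize} and Lemma~\ref{lem:fixed} give $\Khs(K)\rightrightarrows G\oplus G$. Lemmas~\ref{lem:cone} and \ref{lem:corner} give $H(\Cone f)\cong G\oplus G$, with the stated shift of degree.
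\end{proof}

\section{Stable normal trivializations}\label{sec:normal}

It remains to prove the lemma used in Proposition~\ref{prop:localize}.

\begin{lemma}\label{lem:normal}
Under the hypotheses of Proposition~\ref{prop:localize}, the triple $(M,\cL_\ba^h,\cL_\bb^h)$ has a stable normal trivialization.
\end{lemma}

\begin{proof}
The map $F\colon V\to W$ is equivariant, where $\iota_A$ and $\iota_B$ act on $W$ by $g(z)\mapsto g(-z)$ and $\iota_D$ acts trivially. Denote $(-1)$-eigenspaces by a superscript minus. Since $0$ is a regular value of $F$, there is an exact sequence
\begin{equation}\label{eq:complex}
0\to\nu\to\ul V^-\xrightarrow{\ dF\ }\ul W^-\to0
\end{equation}
over $M^\iota$. Fix a splitting $\sigma$. It gives a stable trivialization $\nu\oplus\ul W^-\cong\ul V^-$.

We construct the required homotopy for $\cL_\ba^h$; the same construction, with the same $\sigma$, applies to $\cL_\bb^h$. With $\kappa$ as in \eqref{eq:sphere}, let
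\[
\Delta=\bigl\{(A,B,C)\in V: A\text{ has one root $z_i$ on each }a_i,\text{ and } C(z_i)=\kappa(z_i)\overline{B(z_i)}\bigr\}.
\]
This is a vector bundle over the cube $\prod a_i$. In the local coordinates $(x_i,y_i,z_i)$ on $V$, it is the product of the totally real three-manifolds $\{z\in a_i,\ y=\kappa(z)\bar x\}\subset\CC^3$. So $T\Delta$ is a real form of $\ul V$ over $\Delta$. Over $\Delta$ we also have a real form of $\ul W$, namely
\[
W_\RR=\{g\in W: g(z_i)\in\kappa(z_i)\RR\text{ for all }i\}.
\]
Both are preserved by $\iota$: for $\iota_A$ and $\iota_B$ because $\kappa$ is even, and for $\iota_D$ because $|\kappa|=1$. The fixed set of $\iota$ in the cube is again a cube, and $\Delta^\iota$ is a vector bundle over it. Hence $\Delta^\iota$ is contractible.

On $\Delta$, the value of the polynomial $F(A,B,C)$ at $z_i$ is
\[
x_iy_i-p(z_i)=\kappa(z_i)\bigl(|x_i|^2-e^{-h(z_i)}|p(z_i)|\bigr).
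\]
Thus $F|_\Delta$ is a section of $W_\RR$, and by \eqref{eq:sphere} its zero set is $\cL_\ba^h$. Along $\cL_\ba^h$, the derivative $dF$ maps $T\Delta$ into $W_\RR$. This map is onto, because its complexification is. Its kernel contains $T\cL_\ba^h$, and so equals it by dimension. Taking $(-1)$-eigenspaces over $(\cL_\ba^h)^\iota$, we obtain a real form of the sequence \eqref{eq:complex}:
\[
0\to\nu_0\to(T\Delta)^-\to W_\RR^-\to0 .
\]

Complexify a splitting of this real sequence, and join the result to $\sigma$ by a straight line of splittings. This gives a homotopy of real forms from the image of $\nu_0\oplus W_\RR^-$ in $\ul V^-$ to $(T\Delta)^-$. The real forms $W_\RR^-\subset\ul W^-$ and $(T\Delta)^-\subset\ul V^-$ both extend over the contractible space $\Delta^\iota$. Since the real forms of a complex vector space make up a connected space, each of the two is homotopic to any prescribed constant real form. Concatenating these homotopies carries $\nu_0\oplus\ul\RR^r$ to $\ul\RR^N$, where $r=\dim W^-$ and $N=\dim V^-$. For $\cL_\bb^h$, we prescribe the constant forms $i\ul\RR^r$ and $i\ul\RR^N$ instead.
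\end{proof}

\begin{thebibliography}{MOS09}

\bibitem[AS19]{AS19} M.~Abouzaid and I.~Smith, \emph{Khovanov homology from Floer cohomology}, J. Amer. Math. Soc. \textbf{32} (2019).

\bibitem[AHM26]{AHM} A.~Alishahi, K.~Hendricks, and C.~Y.~Mak, \emph{Symmetries of symplectic Khovanov--Rozansky homology}, arXiv:2611.23437.

\bibitem[BLM26]{BLM} E.~Bao, T.~Lawson, and C.~Y.~Mak, \emph{Localization of Lagrangian Floer homology for $\mathbb Z_p$-actions}, arXiv:2610.14468.

\bibitem[BPS21]{BPS} M.~Borodzik, W.~Politarczyk, and M.~Silvero, \emph{Khovanov homotopy type, periodic links and localizations}, Math. Ann. \textbf{380} (2021).

\bibitem[Dem12]{Dem} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[FHS95]{FHS} A.~Floer, H.~Hofer, and D.~Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. \textbf{80} (1995).

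\bibitem[HMR24]{HMR} K.~Hendricks, C.~Y.~Mak, and S.~Raghunath, \emph{Symplectic annular Khovanov homology and fixed point localizations}, Trans. Amer. Math. Soc., to appear; arXiv:2408.06453.

\bibitem[LS22]{LS} R.~Lipshitz and S.~Sarkar, \emph{Khovanov homology of strongly invertible knots and their quotients}, arXiv:2203.13895.

\bibitem[Man06]{Man} C.~Manolescu, \emph{Nilpotent slices, Hilbert schemes, and the Jones polynomial}, Duke Math. J. \textbf{132} (2006).

\bibitem[MOS09]{MOS} C.~Manolescu, P.~Ozsv\'ath, and S.~Sarkar, \emph{A combinatorial description of knot Floer homology}, Ann. of Math. \textbf{169} (2009).

\bibitem[OS08]{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks, link invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol. \textbf{8} (2008).

\bibitem[Per08]{Per} T.~Perutz, \emph{Hamiltonian handleslides for Heegaard Floer homology}, Proceedings of G\"okova Geometry-Topology Conference 2007 (2008).

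\bibitem[Rob13]{Rob} L.~Roberts, \emph{On knot Floer homology in double branched covers}, Geom. Topol. \textbf{17} (2013).

\bibitem[Sei08]{Sei} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem[SS06]{SS06} P.~Seidel and I.~Smith, \emph{A link invariant from the symplectic geometry of nilpotent slices}, Duke Math. J. \textbf{134} (2006).

\bibitem[SS10]{SS10} P.~Seidel and I.~Smith, \emph{Localization for involutions in Floer cohomology}, Geom. Funct. Anal. \textbf{20} (2010).

\bibitem[SZ24]{SZ} M.~Stoffregen and M.~Zhang, \emph{Localization in Khovanov homology}, Geom. Topol. \textbf{28} (2024).

\bibitem[Wal09]{Wal} J.~Waldron, \emph{An invariant of link cobordisms from symplectic Khovanov homology}, arXiv:0912.5067.

\end{thebibliography}

\end{document}
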